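# The limiting transverse energy flow in deep-inelastic scattering at small x

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyse the central transverse energy flow of the BFKL ladder with running coupling and an infrared cut-off, keeping the full leading $\ln(1/x)$ kernel. We prove that the flow stops rising as $x\to0$ and tends to a plateau which is independent of $Q^2$ and of the target. At weak coupling we obtain its height in closed form, in terms of $\Lambda_{\rm QCD}$ and the exponent with which $F_2$ grows. We also find the rapidity profile and the sharp threshold in $x$ at which the plateau appears. The next-to-leading correction to the height is derived in the $\omega$-expansion.

---

The rise of $F_2(x,Q^2)$ at small $x$ says little about how gluons are radiated, since both BFKL [1] and Altarelli-Parisi evolution can accommodate it. The transverse energy $E_T$ deposited between the current jet and the proton remnants is more informative, because it responds to the momenta inside the gluon ladder. It has been measured over a wide range at HERA [2].

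Golec-Biernat, Kwieciński, Martin and Sutton [3] computed this flow numerically, with running $\alpha_s$ and an infrared cut-off $k_0$. They found about 2 GeV per unit of rapidity, rising slowly with $1/x$, and proposed the rise as a test of BFKL dynamics. Their analytic result [4] is for fixed $\alpha_s$. It is a Gaussian in rapidity whose height grows as $(Q^2)^{1/4}x^{-\lambda/2}$, where $F_2\sim x^{-\lambda}$. The flow was later computed numerically from the CCFM equation [5]. Recently it has been obtained in the colour glass condensate at leading [6] and next-to-leading order [7]. These last calculations do not sum the ladder between the photon and the detector, which is needed in the central region.

A running coupling is known to replace the BFKL cut by poles [8,9], whose eigenfunctions are Airy functions in the diffusion approximation [10,11]. Braun and Vacca [12] observed that such a pole gives a flat jet distribution, and Haakman, Kancheli and Koch [10] that mean transverse momenta then stop growing. A plateau is therefore to be expected. However, we know of no analytic determination of its height, or of how the power growth turns into it. The diffusion approximation cannot supply these, since the $E_T$ weight selects momenta far outside its range.

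Here we (i) prove that the plateau exists for any $k_0>\Lambda$, eq. (12), (ii) find its height, eq. (21), and (iii) find its edges and the profile beyond them, eqs. (25) and (29). Results (ii) and (iii) are the main new ones. They are exact in the limit of small $\alpha_s(k_0^2)$.

The flow carried by gluons of momentum fraction $x_j$ is [3,4]

$$
E\equiv\frac{\partial E_T}{\partial\ln(1/x_j)}=\frac1{F_2}\int\frac{dk_p^2}{k_p^2}\frac{dk_\gamma^2}{k_\gamma^2}\frac{d\vartheta}{2\pi}\,
\frac{\bar\alpha(k_\gamma^2)\,{\cal F}_2(x/x_j,k_\gamma^2,Q^2)\,f(x_j,k_p^2)}{|{\bf k}_p+{\bf k}_\gamma|}. \tag{1}
$$

Here $\vartheta$ is the angle between the two momenta, and $\bar\alpha=3\alpha_s/\pi=1/(bt)$ with $t=\ln(k^2/\Lambda^2)$ and $b=(33-2n_f)/36$. The unintegrated gluon distribution satisfies [9]

$$
\frac{\partial f}{\partial\ln(1/x_j)}=\bar\alpha(k^2)\,k^2\!\int_{k_0^2}^\infty\!\frac{dk'^2}{k'^2}\left[\frac{f(k'^2)-f(k^2)}{|k'^2-k^2|}+\frac{f(k^2)}{\sqrt{4k'^4+k^4}}\right]. \tag{2}
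$$

We give the observed rung the same coupling as the others and use the same ladder in $F_2$, so that (1) is an average over events. The upper ladder, in the combination $\bar\alpha{\cal F}_2$, then also obeys (2). The two ladders have lengths $y_1=\ln(x_0/x_j)$ and $y_2=\ln(z_0x_j/x)$, with $x_0=10^{-2}$ and $z_0=10^{-1}$ in ref. [3]. We write $Y=y_1+y_2$.

Put $\phi_1=f/k$, $\phi_2=\bar\alpha{\cal F}_2/k$ and $u=t-t_0$, where $t_0=\ln(k_0^2/\Lambda^2)$. Then (2) becomes

$$
bt\,\partial_y\phi=K\phi\equiv\int_0^\infty\! du'\,J(u-u')\,[\phi(u')-\phi(u)]+[\chi_0-\kappa(u)]\,\phi(u), \tag{3}
$$

with $\chi_0=4\ln2$ and

$$
J(\Delta)=\frac1{2\sinh(|\Delta|/2)},\qquad \kappa(u)=2\ln(1+e^{-u/2})-\ln\frac{1+\sqrt{1+4e^{-2u}}}2 . \tag{4}
$$

The function $\kappa$ describes absorption near the cut-off. We use only that $0\le\kappa\le Ce^{-u/2}$ and that $\kappa\ge c$ for $u\le1$, so the results hold for any such absorption. Throughout, $c$ and $C$ denote positive constants. The physical inputs fall as $1/k$ up to logarithms, and we assume only

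$$
c\,e^{-u}\le\phi_i(u,y=0)\le C_p\,e^{-pu}\quad\text{for every }p<\tfrac12 . \tag{5}
$$

In these variables $E=N[\phi_1,\phi_2]/F_2$, where

$$
N=\Lambda\!\iint\! du\,du'\,e^{(t+t')/4}H(u-u')\,\phi_1(u,y_1)\,\phi_2(u',y_2),\qquad F_2=\int\! du\,bt\,\phi_1\phi_2 . \tag{6}
$$

The azimuthal average and its Fourier transform are

$$
H(\Delta)=e^{-|\Delta|/4}\,{}_2F_1(\tfrac12,\tfrac12;1;e^{-|\Delta|}),\qquad v(\mu)=\left|\frac{\Gamma(\frac14+i\mu)}{\Gamma(\frac34+i\mu)}\right|^2 . \tag{7}
$$

Thus $H\ge e^{-|\Delta|/4}$ and $v=O(1/|\mu|)$. With $\|\phi\|^2=\int\phi^2du$, Young's inequality gives

$$
|N[\phi_1,\phi_2]|\le C_p\,\Lambda\,\|e^{pt}\phi_1\|\,\|e^{(\frac12-p)t}\phi_2\|,\qquad 0<p<\tfrac12 . \tag{8}
$$

We also need the BFKL eigenvalue, centred on its minimum, and its integral:

$$
\begin{aligned}
\chi(p)&=\chi_0+\int_{-\infty}^\infty\! d\Delta\,J(\Delta)(\cosh p\Delta-1)=2\Psi(1)-\Psi(\tfrac12-p)-\Psi(\tfrac12+p),\\
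X(p)&=\int_0^p\chi(p')\,dp'=-2\gamma_Ep+\ln\frac{\Gamma(\frac12-p)}{\Gamma(\frac12+p)} .
\end{aligned}\tag{9}
$$

The series $\chi=\chi_0+Dp^2+\dots$, with $D=14\zeta(3)$, has positive coefficients. Also $\chi(\frac14)=\frac32\chi_0$ and $\chi'(\frac14)=16G$, where $G$ is Catalan's constant. We write $X_*=X(\frac14)\simeq0.796$.

Two inequalities will be used repeatedly. The operator $K$ is defined by the quadratic form $\int\phi K\phi=\chi_0\|\phi\|^2-{\cal D}[\phi]$, where

$$
{\cal D}[\phi]=\tfrac12\iint J(u-u')\,[\phi(u)-\phi(u')]^2+\int\kappa\,\phi^2 .
$$

Following the method of exponential weights [13], let $\psi=e^{W}\phi$ with $|dW/du|\le p<\frac12$, and put $\delta W=W(u)-W(u')$. Expanding the form gives

$$
\int e^{2W}\phi K\phi=\chi_0\|\psi\|^2-{\cal D}[\psi]+\iint J\,\psi(u)\psi(u')(\cosh\delta W-1)\le\int\chi_W\psi^2-{\cal D}[\psi], \tag{10}
$$

where $\chi_W(u)=\chi_0+\int_0^\infty du'J\,(\cosh\delta W-1)\le\chi(p)$. An unbounded $W$ is understood as the limit of $\min(W,M)$. Next, keeping only $|u-u'|>\delta$ in ${\cal D}$ gives

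$$
j_\delta\|\psi\|^2\le{\cal D}[\psi]+\iint_{|u-u'|>\delta}J\,\psi(u)\psi(u'),\qquad j_\delta=\int_\delta^\infty J\,d\Delta , \tag{11}
$$

and $j_\delta\to\infty$ as $\delta\to0$.

We first take $x\to0$ at fixed $k_0$ and $Q^2$. The operator $K/(bt)$ is self-adjoint with weight $bt$. Broad trial functions show that it has positive spectrum. This part of the spectrum is discrete. Otherwise there would be a sequence $\phi_n$ tending weakly to zero, with $\int bt\phi_n^2=1$ and $\int\phi_nK\phi_n\ge c$. For it ${\cal D}[\phi_n]$ is bounded. The last term of (11) tends to zero, because its kernel is bounded and integrable and $1/t\to0$ at infinity. Hence $\|\phi_n\|\to0$, which contradicts $c\le\chi_0\|\phi_n\|^2$.

Let $\lambda$ be the largest eigenvalue. Since ${\cal D}[|\phi|]<{\cal D}[\phi]$ whenever $\phi$ changes sign, $\lambda$ is simple and has an eigenfunction $\phi_0\ge0$. We normalise it by $\|\phi_0\|=1$. It follows that $e^{-\lambda y}\phi_i\to A_i\phi_0$ exponentially fast in norm, with $A_i>0$, and that $F_2\sim x^{-\lambda}$.

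This is not yet enough, because the $E_T$ weight is unbounded. Consider $M(y)=e^{-2\lambda y}\int bt\,e^{2pu}\phi_i^2$. By (10),

$$
\frac{dM}{dy}\le-\lambda M+e^{-2\lambda y}\int[2\chi(p)-\lambda bt]\,e^{2pu}\phi_i^2\le-\lambda M+C ,
$$

since the bracket is positive only on a finite range of $u$. So $M$ is bounded, and $\|e^{pu}\phi_0\|$ is finite, for all $p<\frac12$. Hölder interpolation between $p=0$ and $p=\frac38$ gives exponential convergence at $p=\frac14$. Then (8) yields, for some $c>0$,

$$
E=E_\infty+O(e^{-cy_1}+e^{-cy_2}),\qquad E_\infty=\frac{N[\phi_0,\phi_0]}{\int bt\,\phi_0^2}. \tag{12}
$$

The flow is therefore bounded for all $x$ and $x_j$. The constants $A_i$ have cancelled, so $E_\infty$ depends neither on $Q^2$ nor on the target.

The bound at $p=\frac38$ also shows that large momenta at the vertex are suppressed by a power, uniformly in $y_1$ and $y_2$. Very soft emitted gluons are likewise power suppressed in (1). The limit is thus unchanged if we impose the ultraviolet cut-off $Q^2x_j/x$ of ref. [3] at the vertex, or bin in true rapidity instead of $\ln x_j$.

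We now calculate $E_\infty$ for large $t_0$, keeping $\kappa$ and the constants in (5) fixed. Define

$$
\nu=\frac1{b\lambda},\qquad \ell=(D\nu)^{1/3},\qquad \nu\chi_0-t_0=a_\nu\ell .
$$

The eigenvalue equation is $K\phi_0=t\phi_0/\nu$. Among normalised functions, $\phi_0$ minimises ${\cal D}[\phi]+\nu^{-1}\int u\phi^2$, and the minimum is $a_\nu\ell/\nu$. Hence $a_\nu>0$, so that $\nu\to\infty$. A smooth trial function supported in $\ell<u<2\ell$ shows that $a_\nu$ is bounded. Thus

$$
t_0=\nu\chi_0-O(\ell),\qquad{\cal D}[\phi_0]=O(\ell^{-2}),\qquad\int u\phi_0^2=O(\ell). \tag{13}
$$

Let $n_m$ be the norm of $\phi_0$ on $[m,m+1]$, and let $\Phi(p)=\int_0^\infty e^{pu}\phi_0\,du$. The lower bound on $\kappa$ gives $n_0^2\le C{\cal D}$. The triangle inequality and $J\ge J(2)$ on neighbouring intervals give $\sum(n_{m+1}-n_m)^2\le C{\cal D}$. Similarly, extending $\phi_0$ by zero to $u<0$, we have $\int_0^1dh\,\|\phi_0(\cdot+h)-\phi_0\|^2\le C{\cal D}$. Therefore

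$$
n_m\le\frac{C\sqrt{1+m}}{\ell},\qquad\int d\mu\,\min(\mu^2,1)\,|\Phi(i\mu)|^2\le\frac C{\ell^2}. \tag{14}
$$

By (13) and (14), the functions $g_\nu(z)=\ell^{1/2}\phi_0(\ell z)$ are uniformly localised both in $z$ and in frequency. Every sequence of them thus has a subsequence converging in $L^2$, along which we may take $a_\nu\to a$. The limit $g$ has a square-integrable derivative and vanishes for $z<0$, so $g(0)=0$. Testing the eigenvalue equation against smooth functions of $u/\ell$ gives $-g''+zg=ag$. As $g\ge0$,

$$
g(z)=\frac{{\rm Ai}(z-a)}{{\rm Ai}'(-a)},\qquad a\simeq2.338, \tag{15}
$$

where $-a$ is the first zero of ${\rm Ai}$. This justifies the Airy form of refs. [10,11] for $u\sim\ell$.

To reach the momenta which matter for $E_T$ we integrate the eigenvalue equation against $e^{pu}$. This gives the exact relation

$$
\Phi'(p)=S'(p)\,\Phi(p)-\nu R(p),\qquad S(p)=\nu X(p)-t_0\,p, \tag{16}
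$$

$$
R(p)=\int_0^\infty du\,\phi_0(u)\Big[\kappa(u)e^{pu}+\int_{-\infty}^0du'\,J(u-u')\,(e^{pu'}-e^{pu})\Big].
$$

The homogeneous solution $e^S$ is familiar [10]. We need its coefficient, and control of the boundary term $R$.

For $0\le{\rm Re}\,p\le\frac14$, the square bracket and its $p$-derivative are bounded by $C(1+|\ln u|)(1+u)^2e^{-u/4}$. So (14) gives $|R|+|R'|\le C/\ell$ in this whole strip. Also $R(0)\ge0$, so (16) at $p=0$ implies $\int zg_\nu\le a_\nu\int g_\nu$. Hence $g_\nu\to g$ in $L^1$ as well.

In terms of $w=\ell p$, eq. (16) is an equation for $\hat g_\nu(w)=\int e^{wz}g_\nu\,dz=\ell^{-1/2}\Phi(w/\ell)$. Its source term is

$$
\sigma_\nu(w)=\nu\ell^{-3/2}R(w/\ell)=\sigma_\nu(0)+O(|w|\,\ell^{-1/2}).
$$

On the imaginary axis $\hat g_\nu$ converges uniformly to the transform $\hat g$ of (15), which satisfies $\hat g'=(a+w^2)\hat g-1$. Comparing the integrated forms of the two equations shows that $\sigma_\nu(0)\to1$.

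We next integrate along the real axis up to $w=\ell/4$. There $S(w/\ell)\ge w^3/3$, and $S(w/\ell)\to aw+w^3/3$ at fixed $w$. Dominated convergence gives

$$
\frac{e^{-S(1/4)}\,\Phi(\frac14)}{\ell^{1/2}}\to\hat g(0)-\int_0^\infty\! dw\,e^{-aw-w^3/3}=\lim_{w\to\infty}e^{-aw-w^3/3}\hat g(w)=\frac1{{\rm Ai}'(-a)} . \tag{17}
$$

The last step uses $\int_{-\infty}^\infty e^{wz}{\rm Ai}(z)\,dz=e^{w^3/3}$. Note that $S(\frac14)\ge\nu D/192$, so $\Phi(\frac14)$ is exponentially large.

Finally we integrate (16) along the line $p=\frac14+i\mu$. On it ${\rm Re}\,S$ decreases with $|\mu|$, because

$$
{\rm Im}\,\chi(\tfrac14+i\mu)=\int_0^\infty\frac{\sin\mu\Delta}{2\cosh(\Delta/4)}\,d\Delta>0\qquad(\mu>0).
$$

The source is therefore never amplified, and

$$
\Phi(\tfrac14+i\mu)=e^{S(\frac14+i\mu)-S(\frac14)}\,\Phi(\tfrac14)+O(\nu|\mu|). \tag{18}
$$

We insert this in

$$
N[\phi_0,\phi_0]=k_0\int\frac{d\mu}{2\pi}\,v(\mu)\,|\Phi(\tfrac14+i\mu)|^2 . \tag{19}
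$$

For $|\mu|\le\nu$ the error in (18) is negligible, and Laplace's method applies with the Gaussian $e^{-16G\nu\mu^2}$. The range $|\mu|>\nu$ contributes at most $Ck_0\|\psi\|^2/\nu$, where $\psi=e^{u/4}\phi_0$. Now (10) gives ${\cal D}[\psi]\le\chi(\frac14)\|\psi\|^2$. Choosing $j_\delta=\chi(\frac14)+1$ in (11), we obtain

$$
\|e^{u/4}\phi_0\|^2\le J(\delta)\,\Phi(\tfrac14)^2 . \tag{20}
$$

That range is thus of relative order $\nu^{-1/2}$, and $N\simeq k_0\,v(0)\,\Phi(\frac14)^2/(8\sqrt{\pi G\nu})$.

When we use (17) the cut-off disappears, since $k_0e^{2S(1/4)}=\Lambda e^{2\nu X_*}$. The denominator of (12) is $b\nu\chi_0[1+o(1)]$. We arrive at

$$
\boxed{\,E_\infty=\frac{{\cal C}}{b}\,\Lambda\;\nu^{-7/6}\,B^{\,\nu}\,[1+o(1)],\qquad\nu=\frac1{b\lambda}\to\infty\,} \tag{21}
$$

with

$$
B=e^{-\gamma_E}\frac{\Gamma^2(\frac14)}{\Gamma^2(\frac34)}\simeq4.915,\qquad
{\cal C}=\frac{\Gamma^2(\frac14)}{\Gamma^2(\frac34)}\,\frac{[14\zeta(3)]^{1/3}}{32\ln2\,\sqrt{\pi G}\;{\rm Ai}'(-a)^2}\simeq1.21 .
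$$

Thus the height of the plateau is fixed by the growth of $F_2$. Both $k_0$ and the form of the absorption $\kappa$ enter only through $\lambda$.

We turn to the rapidity interval needed to reach this height. We let $\nu\to\infty$ with the scaled lengths

$$
\tau_i=b\lambda^2y_i=\frac{y_i}{b\nu^2}>0
$$

held fixed, so that $\lambda y_i=\nu\tau_i$.

The rest of the spectrum lies below $1/(b\nu_1)$, where $\nu_1=\nu+\eta\ell$ for some fixed $\eta>0$. If not, along some sequence a second eigenfunction would obey (13) and (14) and have the same limit $a$. It would tend to $\pm g$ after rescaling, contrary to its orthogonality to $\phi_0$. Moreover (5) and the Schwarz inequality give $A_i\ge cR(0)^2/\Phi(0)\ge c\,\ell^{-7/2}$, while $A_i\le C$. Consequently, with $\tilde\phi_i=\phi_i-A_ie^{\lambda y}\phi_0$,

$$
\|\tilde\phi_i\|\le Ce^{y/(b\nu_1)},\qquad F_2=A_1A_2\,e^{\lambda Y}\!\int bt\,\phi_0^2\;[1+o(1)]. \tag{22}
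$$

To follow the tail we adapt the weight to the running coupling. Given $p<\frac12$ and $\nu'$ of order $\nu$, define $P(t)$ by $\chi(P)=t/\nu'$, restricted to $0\le P\le p$. That is, $P=0$ for $t<\nu'\chi_0$ and $P=p$ for $t>\nu'\chi(p)$. Take $W=\int_{t_0}^tP\,dt'$. Integration by parts gives

$$
pt-W\le P(t_0)\,t_0+\nu'\,[X(p)-X(P(t_0))]. \tag{23}
$$

The slope of $P^2$ is at most $1/(D\nu')$, and $0\le\partial\cosh(P\Delta)/\partial P^2\le\frac12\Delta^2\cosh p\Delta$. Hence $\chi_W\le\chi(P)+C/\nu$. By (10), any solution of (3) satisfies

$$
\frac d{dy}\int bt\,e^{2W}\phi^2\le\Big(\frac2{b\nu'}+\frac C{\nu^2}\Big)\int bt\,e^{2W}\phi^2+2\chi_0\!\int_{t<\nu'\chi_0}\!\phi^2 . \tag{24}
$$

First choose $p=\frac14$ and $\nu'=\nu_1$, so that $P(t_0)=0$. Applied to $e^{\lambda y}\phi_0$, eq. (24) bounds $\int bt\,e^{2W}\phi_0^2$ by a power of $\nu$, because $\lambda-1/(b\nu_1)\gg\nu^{-2}$. The same bound then holds for $\tilde\phi_i$ at $y=0$. Applying (24) to $\tilde\phi_i$, and using (22) and (23), we find

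$$
\|e^{t/4}\tilde\phi_i\|\le\nu^C\exp\,[\lambda y_i+\nu X_*-\eta\ell\,(\tau_i-X_*)].
$$

For $\tau_i>X_*$ the last term in the exponent overcomes any power of $\nu$. By (8), (17) and (20), the $\tilde\phi_i$ are then negligible in $N$, and

$$
E/E_\infty\to1\qquad\text{if }\ \tau_1>X_*\ \text{ and }\ \tau_2>X_* . \tag{25}
$$

To treat all values of $\tau_i$ we introduce a number $q(p,\tau)$. It is zero if $\tau\ge X(p)$. Otherwise it is the unique root in $(0,p)$ of $X(p)-X(q)=\tau\chi(q)^2/\chi_0^2$. With $r=\chi_0/\chi(q)$, define

$$
L(p,\tau)=q\chi_0+r\,[X(p)-X(q)]+\tau\Big(\frac1r-1\Big),\qquad\theta(p,\tau)=r\chi(p). \tag{26}
$$

Now choose $\nu'=rt_0/\chi_0$. Then $P(t_0)=q$ and the last term of (24) is absent. Together with (23) this gives

$$
\|e^{pt}\phi_i\|\le\exp\,[\lambda y_i+\nu L(p,\tau_i)+o(\nu)]. \tag{27}
$$

A matching lower bound follows from Cramér's change of measure [14]. By the Feynman-Kac formula, (3) describes a walk $t(s)$ with jump rate $J$, weight $\exp\int(\chi_0-\kappa)ds$ and rapidity $y=b\int t\,ds$. All weights are positive. We therefore get a lower bound by taking the walk on the whole line and keeping only some of the paths which stay above $t_0$. We start these in a unit interval at $u=\nu^{3/4}$, which by (5) costs a factor $e^{-o(\nu)}$.

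Reweight the paths by $\exp\{\int P\,dt-\int[\chi(P)-\chi_0]\,ds\}$, where $P$ is now a prescribed function of $s$. It vanishes for a time $\nu\max(\tau-X(p),0)/\chi_0$, then rises from $q$ to $p$ at the rate $1/(r\nu)$, and afterwards stays at $p$. The new measure is normalised and has independent increments, with mean velocity $\chi'(P)$ and total variance $O(\nu)$. By Kolmogorov's inequality the walk stays within $\nu^{2/3}$ of its mean with probability tending to one.

Such paths keep far from the cut-off and follow $t=\nu r\chi(P)+o(\nu)$. By the definition of $q$, they reach $t=\nu\theta+o(\nu)$ at $y=b\nu^2\tau$. Undoing the reweighting, with $\int P\,dt$ evaluated by parts, gives them the weight $\exp\{\int(\chi-P\chi')\,ds+o(\nu)\}$. This integral equals $\nu(\tau+L-p\theta)$. Therefore

$$
\int_{t>\nu\theta-o(\nu)}\phi_i\,dt\ \ge\ \exp\,[\lambda y_i+\nu(L-p\theta)-o(\nu)]. \tag{28}
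$$

The function $\theta$ is continuous in $p$ and tends to $\chi_0$ as $p\to0$. As $p\to\frac12$ we have $q\to\frac12$ and $X=\ln\chi+O(1)$, so $\ln\theta=\tau\chi(q)^2/\chi_0^2+O(1)\to\infty$. Hence there is a $p$ for which $\theta(p,\tau_1)=\theta(\frac12-p,\tau_2)$.

With this choice we insert (28) for both ladders in (6). The kernel there is at least $\Lambda e^{\min(t,t')/2}$, so the terms in $\theta$ cancel. The resulting lower bound has the same exponent as the upper bound from (8) and (27), which holds for every $p$. Dividing by $F_2$, we obtain the profile

$$
\boxed{\,\frac1\nu\ln\frac E\Lambda\ \to\ \min_{0<p<1/2}\big[L(p,\tau_1)+L(\tfrac12-p,\tau_2)\big]\,} \tag{29}
$$

The expression (26) for $L$ is stationary in $q$ and $r$ when $\tau<X(p)$, so there $\partial L/\partial\tau=1/r-1>0$. For $\tau\ge X(p)$ we have $L=X(p)$. Taking $p=\frac14$ in (29), we see that $E/E_\infty$ is exponentially small if either $\tau_i<X_*$. The edges found in (25) are therefore sharp. The plateau begins at a distance $X_*/(b\lambda^2)$ from each end of the ladder, and it exists only if

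$$
Y>\frac{\ln B}{b\lambda^2}\simeq\frac{1.59}{b\lambda^2}. \tag{30}
$$

At the centre of the ladder the minimum in (29) is at $p=\frac14$, and the limiting profile grows at the rate

$$
\frac{\partial\ln E}{\partial\ln(1/x)}=\lambda\Big[\frac{\chi(q)}{\chi_0}-1\Big]. \tag{31}
$$

For a short ladder $q\to\frac14$, and we recover the $x^{-\lambda/2}$ law of ref. [4]. The rate then falls steadily and vanishes at the threshold (30). On the plateau the paths used in (28) end at $t\simeq\frac32t_0$. The flow is thus built up by rare excursions far above the cut-off, well outside the Airy region.

Eq. (21) can be extended to next-to-leading order. This step is a formal asymptotic expansion, and we do not claim for it the error control of the preceding results. We assume that the infrared region remains absorptive. Let $\chi_1(p)$ be the even part of the next-to-leading eigenvalue [15], for a symmetric energy scale. The odd part only supplies the factor $\bar\alpha^{1/2}$ which relates $\phi$ to the eigenfunction of the symmetric kernel.

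In the $\omega$-expansion [16], $\nu X(p)$ in (16) is replaced by $\int_0^pT\,dp'$, where $T(p)$ solves $\lambda=\bar\alpha(T)\chi+\bar\alpha^2(T)\chi_1$. The two-loop coupling obeys $t=1/(b\bar\alpha)+\beta\ln(b\bar\alpha)+O(\bar\alpha)$, with $\beta=6(153-19n_f)/(33-2n_f)^2$. Hence

$$
T(p)=\nu\chi+\frac{\chi_1}{b\chi}-\beta\ln(\nu\chi)+O(1/\nu).
$$

The new terms displace the Airy region, but they change its width, and that of the Gaussian in (19), only at relative order $1/\nu$. Corrections to the emission vertex and higher orders in the kernel are also of relative order $1/\nu$. The impact factors cancel as in (12). So, with $\lambda$ now the corrected exponent,

$$
E_\infty\simeq\frac{\cal C}b\,\Lambda_{\overline{\rm MS}}\;\nu^{-7/6-\beta/2}\,B^{\,\nu}\,\exp\left\{2\int_0^{1/4}\!dp\,\Big[\frac{\chi_1}{b\chi}-\beta\ln\chi\Big]\right\}. \tag{32}
$$

As a check, the change of scheme $\bar\alpha\to\bar\alpha+h\bar\alpha^2$ sends $\chi_1\to\chi_1-h\chi$ and $\Lambda\to\Lambda e^{h/(2b)}$, and leaves (32) invariant.

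Two limitations should be kept in mind. First, the calculation concerns the linear ladder at parton level, without gluon saturation or hadronization. Second, although (12) holds for any cut-off, the explicit formulae are asymptotic in small $\lambda$, and we have not compared them with data. For orientation, $\lambda=0.5$ and $n_f=4$ put the threshold (30) at $Y\approx9$, whereas $Y\le2.3$ in ref. [3]. The rise found there is consistent with the early part of (31).

In conclusion, the growth of the central $E_T$ flow with $1/x$ is a transient property of the running-coupling BFKL ladder with an infrared cut-off. At weak coupling it starts with the fixed-coupling exponent $\lambda/2$, slows down according to (31), and stops at the threshold (30). Beyond this point the flow is flat in rapidity and independent of $x$, of $Q^2$ and of the target. Its height (21) is determined by $\Lambda$ and by the exponent $\lambda$ which governs the rise of $F_2$.
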